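\documentclass[aip,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{K\"ahler geometry and rotating black holes in modified self-dual
2-forms gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Capovilla, Montesinos and Vel\'azquez related the field variables of Krasnov's
modified Pleba\'nski theory to those of general relativity (GR), to first order
in the deformation parameter. We obtain this relation exactly, for an arbitrary
potential, when the Lagrange multiplier is of type D. The geometry is then
conformally K\"ahler, and the field equations reduce to a single equation of
Toda type. We prove that every subextremal Kerr solution extends to a regular
solution of the complex theory at small but finite coupling, and that its
perturbation series converges. Its free energy, entropy and angular momentum are
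found in closed form, to all orders in the coupling.
\end{abstract}

\maketitle

Half a century ago, Pleba\'nski found that GR needs no metric among its basic
variables: a triplet of 2-forms and a connection are enough \cite{Pleb,CDJM}. It
later emerged that his formulation belongs to an infinite family of theories, all
with two propagating degrees of freedom \cite{ben,kr}. With $SO(3,\mathbb{C})$
indices in place of symmetric pairs of spinor indices, Krasnov's action for this
family is
\begin{equation}
{\cal S}=\int B^i\wedge F^i-\tfrac12 M^{ij}B^i\wedge B^j\,,\qquad
M=\phi+\Phi(\phi)\,{\bf 1}\,. \label{eq:action}
\end{equation}
Here $F^i=dA^i+\frac12\epsilon^{ijl}A^j\wedge A^l$, the matrix $\phi$ is
symmetric and traceless, and the potential $\Phi$ is an invariant function. The
equations of motion are
\begin{align}
\delta\phi:&\quad B^i\wedge B^j=\left(\tfrac13\delta^{ij}
-\partial\Phi/\partial\phi^{ij}\right)B^l\wedge B^l\,,\label{eq:c}\\
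\delta A:&\quad dB^i+\epsilon^{ijl}A^j\wedge B^l=0\,,\label{eq:A}\\
\delta B:&\quad F^i=M^{ij}B^j\,.\label{eq:F}
\end{align}
A constant $\Phi$ gives GR. In that case $B$ is a basis $\Sigma$ of self-dual
2-forms of a metric, $A$ is the self-dual spin connection ${\cal A}$, and $\phi$
is the self-dual Weyl curvature $\Psi$.

Capovilla, Montesinos and Vel\'azquez \cite{CMV} asked what becomes of this
dictionary in the minimal model
\begin{equation}
\Phi=-\tfrac{\varepsilon}{2}\tr\phi^2\,.\label{eq:min}
\end{equation}
They expanded $\{B,A,\phi\}$ about a vacuum solution of GR and expressed the
terms of order $\varepsilon$ through thirteen undetermined functions. For any
$\Phi$, it is known how to parametrize $B$ by a metric and five scalars
\cite{lf}, and the resulting effective metric action is known through the term
cubic in the curvature \cite{kreff}. These results rewrite the field equations
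but do not solve them. The exact black holes that have been found are spherically
symmetric \cite{KS,IS}, and the exact anisotropic cosmologies are homogeneous
\cite{HKS}, so both come from ordinary differential equations.

Rotation has been treated perturbatively in the related, real, higher-curvature
theories. The leading correction to the Kerr metric was obtained as a series in
the spin \cite{CR}, then numerically \cite{fer}, and very recently in closed form
by Hu, Li and Yunes \cite{HLY}. The thermodynamics is known at leading order
\cite{RS} and at the next few orders \cite{lap}. As far as we know, no rotating
black hole of (\ref{eq:action}) has been constructed at finite coupling, beyond
those obtained from GR by a field redefinition.

In this paper we drop the expansion in $\varepsilon$. We find the exact
dictionary for $\phi$ of type D, construct the deformed Kerr solution, and
compute its thermodynamics. The outcomes are stated in (I), (II) and (III) below.
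Our guide is the geometry of type D solutions in GR. These are conformally
K\"ahler \cite{der} and, in the Ricci-flat case, governed by the $SU(\infty)$
Toda equation \cite{tod}. With a second symmetry that equation is linearized by
Ward's transformation \cite{ward}, which has been used to study regular solutions
globally \cite{BG}. A Pleba\'nski treatment of the K\"ahler geometry of Kerr is
given in \cite{KSh}. In the modified theory the equation obtained by Ward's
transformation is no longer linear, and it has to be solved by other means.

We begin with the local problem, taking all fields to be holomorphic. If $\phi$
is of type D, a gauge rotation brings it to the form $\phi=\psi\diag(2,-1,-1)$.
We regard $\Phi$ as a function of $\psi$, and write a prime for $d/d\psi$. Then
$M=\diag(M_1,M_2,M_2)$, and (\ref{eq:c}) says that $B^i\wedge B^j$ is
proportional to $\diag(w_1,w_2,w_2)$, where
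\begin{equation}
M_1=\Phi+2\psi\,,\quad M_2=\Phi-\psi\,,\quad w_1=1-\Phi'=-M_2'\,,\quad
w_2=1+\tfrac12\Phi'=\tfrac12M_1'\,.
\end{equation}
Let $B^\pm=B^2\pm iB^3$, and similarly for $A$ and $F$. We work on an open set
where
\begin{equation}
\psi M_2w_1w_2\neq0\,,\qquad B^l\wedge B^l\neq0\,,\qquad
d\psi\wedge A^+\wedge A^-\neq0\,.\label{eq:gen}
\end{equation}
The potential will enter only through the following functions of $\psi$:
\begin{equation}
\frac{p'}{p}=-\frac{M_1'}{3\psi}\,,\quad \frac{q'}{q}=\frac{M_2'}{3\psi}\,,\quad
x'=\frac{q'}{p}\,,\quad s=M_2q\,,\quad k=\frac{w_1q^2}{w_2p^2}\,.\label{eq:pq}
\end{equation}
Since $x'\neq0$, we can use $x$ as the independent variable. Differentiating, and
using $M_1-M_2=3\psi$, we find
\begin{equation}
q_x=p\,,\qquad s_x=M_1p\,,\qquad \frac{q_{xx}}{q}=\frac{s_{xx}}{s}=\frac2k\,,
\qquad pq\psi=-m\,,\label{eq:id}
\end{equation}
where $m$ is a nonzero constant.

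In components, $F^1=dA^1+\frac i2A^+\wedge A^-$ and
$F^\pm=dA^\pm\pm iA^1\wedge A^\pm$, while (\ref{eq:A}) reads
\begin{equation}
dB^1+\tfrac i2(A^+\wedge B^--A^-\wedge B^+)=0\,,\qquad
dB^\pm\pm iA^1\wedge B^\pm\mp iA^\pm\wedge B^1=0\,.\label{eq:DB}
\end{equation}
By the Bianchi identity, the same equations hold for $(M_1B^1,M_2B^\pm)$.
Subtracting $M_2$ times (\ref{eq:DB}) from them gives
\begin{equation}
dM_1\wedge B^1+3\psi\,dB^1=0\,,\qquad
dM_2\wedge B^\pm=\pm3i\psi\,A^\pm\wedge B^1\,.
\end{equation}
We therefore set
\begin{equation}
B^1=p\,\omega\,,\qquad B^\pm=q\,\Theta^\pm\,,\label{eq:B}
\end{equation}
and obtain $d\omega=0$ and $dx\wedge\Theta^\pm=\pm iA^\pm\wedge\omega$. Let $K$
be the Hamiltonian vector field of $x$ for the symplectic form $\omega$.
Contracting $\omega\wedge\Theta^\pm=0$ with $K$ then determines $A^\pm$, and we
arrive at the system
\begin{gather}
d\omega=0\,,\qquad \omega\wedge\Theta^\pm=\Theta^\pm\wedge\Theta^\pm=0\,,\qquad
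k\,\Theta^+\wedge\Theta^-=2\,\omega\wedge\omega\,,\label{eq:K1}\\
\iota_K\omega=-dx\,,\qquad \iota_K\Theta^\pm=\pm iA^\pm\,,\label{eq:K2}\\
F^1=s_x\,\omega\,,\qquad F^\pm=s\,\Theta^\pm\,.\label{eq:K3}
\end{gather}

Conversely, this system implies the field equations. Indeed, (\ref{eq:K1}) gives
(\ref{eq:c}), and (\ref{eq:K3}) gives (\ref{eq:F}). From (\ref{eq:K2}) we recover
$dx\wedge\Theta^\pm=\pm iA^\pm\wedge\omega$. The Bianchi identity for $F^\pm$
then reduces to
\begin{equation}
d\Theta^\pm=\mp iA^1\wedge\Theta^\pm\,,\label{eq:dTh}
\end{equation}
which yields the second equation in (\ref{eq:DB}). The first one is $q/s$ times
the Bianchi identity for $F^1$, because $q_{xx}/q=s_{xx}/s$. This converse uses
only exterior calculus and $s\neq0$, so it also holds for smooth complex-valued
fields on a real manifold.

Next we show that $K$ is a symmetry. Equations (\ref{eq:K2})--(\ref{eq:dTh}) give
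${\cal L}_K\Theta^\pm=\pm i(s-\iota_KA^1)\Theta^\pm$. A gauge rotation about the
first axis sets $\iota_KA^1=s$. Then $K$ preserves $x$, $\omega$, $\Theta^\pm$
and $A^\pm$, and also ${\cal L}_KA^1=\iota_KF^1+ds=0$.

Contracting $\Theta^\pm\wedge\Theta^\pm=0$ with $K$ gives
$A^\pm\wedge\Theta^\pm=0$, and hence $A^\pm\wedge dA^\pm=0$. By the Frobenius
theorem and (\ref{eq:gen}), there are coordinates $(\tau,x,y_1,y_2)$ with
$K=\partial_\tau$ in which, after a further $\tau$-independent rotation,
\begin{equation}
A^\pm=e^{U/2}(dy_1\pm i\,dy_2)\,,\qquad A^1=s\,\eta+\tfrac12\star dU\,.
\label{eq:loc1}
\end{equation}
Here $U=U(x,y_1,y_2)$ and $\star dU=U_{y_1}dy_2-U_{y_2}dy_1$. The second equation
defines the 1-form $\eta$, which satisfies $\iota_K\eta=1$. Computing $F^\pm$,
and then imposing $\iota_K\omega=-dx$ and the algebraic conditions in
(\ref{eq:K1}), we get
\begin{equation}
\Theta^\pm=(Vdx\pm i\eta)\wedge A^\pm\,,\quad
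\omega=dx\wedge\eta+h\,dy_1\wedge dy_2\,,\quad V=\frac{U_x}{2s}\,,\quad
h=kVe^U\,.\label{eq:loc2}
\end{equation}
The remaining conditions, $d\omega=0$ and $F^1=s_x\omega$, are equivalent to
\begin{gather}
d\eta=h_x\,dy_1\wedge dy_2-dx\wedge\star dV\,,\label{eq:eta}\\
\Delta U+2e^U+2(sh_x-s_xh)=0\,,\label{eq:toda}
\end{gather}
with $\Delta=\partial_{y_1}^2+\partial_{y_2}^2$. Since $(e^U)_x=s_{xx}h$, the
$x$-derivative of (\ref{eq:toda}) is $2s(\Delta V+h_{xx})=0$. This is the
integrability condition of (\ref{eq:eta}), so (\ref{eq:toda}) is the only
equation left.

It can be put in a canonical form. Choose the additive constant in $x$ so that
$xs_x\neq s$, and define
\begin{equation}
\nu=\frac{xs_x-s}{m}\,,\qquad z=-\frac{s_x}{2m\nu}\,,\qquad N=-\frac{mx}{s}\,,
\qquad c^2=\frac{dN}{dz}\,.\label{eq:z}
\end{equation}
These functions satisfy
\begin{equation}
z_x=\frac{ss_{xx}}{2m^2\nu^2}\,,\qquad N_x=\frac{m^2\nu}{s^2}\,,\qquad
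1+2xz=-\frac{s}{m\nu}\,,\qquad 2z\,dN=m\,d(1/s)\,.\label{eq:zid}
\end{equation}
In (\ref{eq:toda}), $e^U$ is acted on by the linear operator
$s^2\partial_x(ks^{-2}\partial_x)+2$, which annihilates $\nu$ and $\nu z$. With
$e^U=\nu e^u$ the equation therefore becomes
\begin{equation}
c(z)^2\,\Delta u+(e^u)_{zz}=0\,.\label{eq:toda2}
\end{equation}
For $\Phi=0$ we may take $s=mx^2$. Then $c=1$, and (\ref{eq:toda2}) is the Toda
equation.

We can now give the geometrical meaning of the field variables. Consider the
metric
\begin{equation}
g=p\left[V\,dx^2+V^{-1}\eta^2+h\,(dy_1^2+dy_2^2)\right].\label{eq:g}
\end{equation}
By (\ref{eq:K1}) and (\ref{eq:dTh}), $g/p$ is K\"ahler, with K\"ahler form
$\omega$. Set $\lambda=(w_2/w_1)^{1/2}=q/(p\sqrt k)$. The self-dual 2-forms and
the spin connection of $g$ are related to $B$ and $A$ by
\begin{equation}
B^1=\Sigma^1\,,\quad B^\pm=\lambda\Sigma^\pm\,,\qquad
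A^1={\cal A}^1-\frac{(\log kp)_x}{2V}\,\eta\,,\quad
A^\pm=\lambda^{-1}{\cal A}^\pm\,.\label{eq:dict}
\end{equation}
The relations for $B$ are read from (\ref{eq:loc2}). Those for $A$ are checked by
substituting $(\Sigma,{\cal A})$ in (\ref{eq:DB}), using (\ref{eq:dTh}),
$p_x=2q/k$ and $V dx\wedge\Theta^\pm=\mp i\eta\wedge\Theta^\pm$.

The self-dual Weyl curvature of a K\"ahler metric is fixed by its scalar
curvature ${\cal R}$ \cite{der}. With the sign for which $\Psi=\phi$ in GR, this
gives $\Psi=-({\cal R}/12p)\diag(2,-1,-1)$. For a K\"ahler metric of the form
$g/p$, LeBrun's formula \cite{leb} is
$h{\cal R}=-\Delta\log(h/V)-(h/V)_{xx}$. We insert $h/V=ke^U$ and
$(ke^U)_x=k_xe^U+2sh$, and eliminate $\Delta U$ with (\ref{eq:toda}). The result
is
\begin{equation}
\Psi=\frac1{6p}\left(2s_x+\frac{sk_x}{k}+\frac{k_{xx}-2}{2kV}\right)
\diag(2,-1,-1)\,.\label{eq:weyl}
\end{equation}
Thus $\phi$ and $\Psi$ have the same principal directions. Their eigenvalues
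differ in general, and the difference involves the norm of $K$. We have shown:

\medskip
\noindent(I) {\it For any $\Phi$, the type D solutions that satisfy
(\ref{eq:gen}) are given locally, up to gauge, by (\ref{eq:B}) and
(\ref{eq:loc1})--(\ref{eq:eta}), where $U$ is any solution of (\ref{eq:toda})
with $U_x\neq0$. Each has a symmetry $K$ and a conformally K\"ahler metric $g$.
The variables $\{B,A,\phi\}$ are related exactly to the Pleba\'nski variables of
$g$ by (\ref{eq:dict}) and (\ref{eq:weyl}).}
\medskip

We turn to black holes. From now on
$\Phi=\varepsilon^{-1}\Phi_0(\varepsilon\phi)$, where $\Phi_0$ is holomorphic
near the origin and $\Phi_0(\phi)=O(\phi^2)$. This includes (\ref{eq:min}). Take
$m>0$, and write $\psi=-m/R^3$ and $\delta=\varepsilon m/R^3$. We fix the
integration constants in (\ref{eq:pq}) so that, up to factors that are convergent
power series $1+O(\delta)$,
\begin{equation}
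q\sim z\sim N\sim-1/x\sim R\,,\qquad p\sim 1/k\sim1/\nu\sim m/s\sim R^2\,,\qquad
c\sim1\,.\label{eq:norm}
\end{equation}
We also define $Z\sim R$ by $dZ=c\,dz$. Then $\ell(Z)=d\log c/dZ$ equals
$\varepsilon mZ^{-4}$ times a holomorphic function of $\varepsilon m/Z^3$. In the
minimal model,
\begin{equation}
q=Re^{2\delta}\,,\quad p=R^2e^{-2\delta}\,,\quad
s=\frac{m}{R^2}(1-3\delta)e^{2\delta}\,,\quad
x=-\int_R^\infty(1-6\delta)e^{4\delta}\,\frac{dR}{R^2}\,.\label{eq:minf}
\end{equation}

The functions $x$ and $y_1$ are not global coordinates on Kerr, so we return to
the system (\ref{eq:K1})--(\ref{eq:K3}). On a simply connected surface with Hodge
star $*$, suppose that four functions $z,\rho,\zeta,y$ satisfy
\begin{equation}
d\zeta=c(z)*d\rho\,,\qquad c(z)\,dz=\rho*dy\,.\label{eq:W}
\end{equation}
Then $\rho\,d\rho\wedge dy=d\zeta\wedge dz$ and
$c^2d\rho\wedge dz=\rho\,dy\wedge d\zeta$. The first relation allows us to define
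$Y$ by $dY=\rho^2dy+2z\,d\zeta$. With two more coordinates $\tau$ and $\varphi$,
and with $j=sY/m$ and $\xi=(\zeta+xY)/m$, we set
\begin{equation}
A^1=s\,d\tau+j\,d\varphi\,,\quad A^\pm=\sqrt\nu\,\rho\,(dy\pm i\,d\varphi)\,,\quad
\omega=dx\wedge d\tau+d\xi\wedge d\varphi\,,\quad \Theta^\pm=F^\pm/s\,.
\label{eq:tor}
\end{equation}
Let $e^U=\nu\rho^2$. The definition of $Y$ and the second relation give, by
(\ref{eq:zid}),
\begin{equation}
s_x\,d\xi=dj+e^Udy\,,\qquad
(\tfrac12dU-j\,dy)\wedge dx+s\,dy\wedge d\xi=0\,.\label{eq:T}
\end{equation}
The first of these is $F^1=s_x\omega$. Since
$F^\pm=(\frac12dU\pm iA^1)\wedge A^\pm$, the second is
$\omega\wedge\Theta^\pm=0$. Moreover,
$F^+\wedge F^-=2s\,de^U\wedge d\tau\wedge dy\wedge d\varphi$. The last condition
in (\ref{eq:K1}) therefore follows from the exterior derivative of the first
equation in (\ref{eq:T}),
\begin{equation}
de^U\wedge dy=s_{xx}\,dx\wedge d\xi\,.\label{eq:vol}
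\end{equation}
The other conditions are immediate, with $K=\partial_\tau$. Hence every solution
of (\ref{eq:W}) with $s\neq0$ gives a solution of the field equations.

We take the surface to be the strip $X\geq1$, $|\mu|\leq1$, with conformal metric
$dX^2/(X^2-1)+d\mu^2/(1-\mu^2)$ and orientation $dX\wedge d\mu$. We trade $\rho$
and $y$ for two functions $E$ and $f$ by writing
\begin{gather}
\rho=bE\sqrt{(X^2-1)(1-\mu^2)}\,,\qquad
dy=\frac{Q\,dX}{X^2-1}-\frac{P\,d\mu}{1-\mu^2}\,,\\
P=1-(1-\mu^2)f_\mu\,,\qquad Q=\alpha+(X^2-1)f_X\,,
\end{gather}
where $b$ and $\alpha$ are constants. Equations (\ref{eq:W}) become
\begin{align}
dZ&=bE\,(P\,dX+Q\,d\mu)\,,\label{eq:dZ}\\
d\zeta&=bc\left[\big((X^2-1)E_X+XE\big)\,d\mu
-\big((1-\mu^2)E_\mu-\mu E\big)\,dX\right].\label{eq:dzeta}
\end{align}
Their integrability conditions are
\begin{align}
L_2f&=(E_\mu P-E_XQ)/E\,,\label{eq:f}\\
L_3E&=-b\,\ell(Z)E\left[P\big((X^2-1)E_X+XE\big)
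+Q\big((1-\mu^2)E_\mu-\mu E\big)\right],\label{eq:E}
\end{align}
where
\begin{equation}
L_n=(X^2-1)\partial_X^2+nX\partial_X+(1-\mu^2)\partial_\mu^2-n\mu\,\partial_\mu\,.
\end{equation}
A subscript $\pm$ will denote the value at the corner $X=1$, $\mu=\pm1$. We add
one scalar condition, which will remove the NUT charge:
\begin{equation}
\int_{-1}^1 2bczE\big|_{X=1}\,d\mu-\frac m{s_+}-\frac m{s_-}=0\,.\label{eq:nut}
\end{equation}

At $\varepsilon=0$, equations (\ref{eq:dZ})--(\ref{eq:E}) are solved by $E=1$,
$f=0$ and $Z=r+a\mu$, with $r=m+bX$ and $a=\alpha b$. The left-hand side of
(\ref{eq:nut}) is then $2[(1-\alpha^2)b^2-m^2]$, so that $b=m/\sqrt{1-\alpha^2}$.
This is the Kerr solution of mass $m$, with Boyer--Lindquist coordinates $r$ and
$\mu=\cos\theta$. It is Riemannian for $\alpha\in(-1,1)$. For
$\alpha\in i\mathbb{R}$ and $\tau=it$ it is Lorentzian, and every subextremal
spin $|a|<m$ occurs. We fix $m$ and one such $\alpha$. In both cases
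${\rm Re}\,(r\pm a\mu)$ is bounded below by a positive multiple of $X$.

Our task is now to continue this solution to $\varepsilon\neq0$. With
$X=\cosh\chi$ and $\mu=\cos\theta$, the operator $L_n$ is the Laplacian of
$H^n\times S^n$, hyperbolic space times a sphere, acting on functions of the two
polar radii. Let $C^l_\gamma$ be the space of complex functions $w$ such that
$X^\gamma w$, as an even function of $\chi$ and $\theta$, has finite
$C^{l,1/2}$ H\"older norm on the plane. The operators $\partial_X$ and
$\partial_\mu$ map $C^2_\gamma$ to $C^0_\gamma$, since
$w'(t)/t=\int_0^1w''(vt)\,dv$ for an even function $w$. Fix $1<\beta<2$. We claim
that
\begin{equation}
L_3:C^2_\beta\to C^0_\beta\,,\qquad
L_2:\mathbb{C}X^{-1}\oplus C^2_\beta\to C^0_\beta\label{eq:iso}
\end{equation}
are isomorphisms.

Both are injective by the maximum principle. For surjectivity we use
\begin{equation}
L_nX^{-\gamma}=-\gamma(n-1-\gamma)X^{-\gamma}-\gamma(\gamma+1)X^{-\gamma-2}\,,
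\label{eq:bar}
\end{equation}
which shows that $X^{-\gamma}$ is a barrier for $0<\gamma<n-1$. We solve
Dirichlet problems on an exhaustion of $H^n\times S^n$ and apply the interior
Schauder estimates \cite{GT}, which are uniform because the space is homogeneous.
This inverts $L_n:C^2_\gamma\to C^0_\gamma$ for such $\gamma$, and settles the
case of $L_3$.

For $L_2$, the same argument gives a solution $w\in C^2_{1/2}$ for any source in
$C^0_\beta$. Its mean $\bar w$ over $\mu$ obeys
$((X^2-1)\bar w_X)_X=O(X^{-\beta})$, so $\bar w=w_0/X+O(X^{-\beta})$ for a
constant $w_0$. Let $I(X)$ be the $L^2(d\mu)$ norm of $w-\bar w$. The first
nonzero eigenvalue on $S^2$ is $2$, and therefore $(L_2-2)I\geq-CX^{-\beta}$
wherever $I>0$. Since $\beta(\beta-1)<2$, equation (\ref{eq:bar}) shows that
$X^{-\beta}$ is a barrier for $L_2-2$. Hence $I=O(X^{-\beta})$, and local
elliptic estimates give $w-w_0/X\in C^2_\beta$. This proves the claim.

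We take as unknowns $E-1\in C^2_\beta$, $f=f_0/X+f_1$ with $f_0\in\mathbb{C}$ and
$f_1\in C^2_\beta$, and the number $b$. Then $P-1\in C^1_\beta$ and
$Q-\alpha+f_0\in C^1_{\beta-1}$. We define
\begin{equation}
Z=m+bX+b(\alpha-f_0)\mu-b\int_X^\infty(EP-1)\,dX'\,.\label{eq:Z}
\end{equation}
Near the Kerr values, $Z/X$ lies in $C^1_0$ and is bounded away from zero. The
right-hand sides of (\ref{eq:f}) and (\ref{eq:E}) then lie in $C^0_\beta$. Thus
(\ref{eq:f}), (\ref{eq:E}) and (\ref{eq:nut}) define a holomorphic map of Banach
spaces, with values in $C^0_\beta\oplus C^0_\beta\oplus\mathbb{C}$. Its
derivative with respect to the unknowns, at the Kerr solution and
$\varepsilon=0$, is
\begin{equation}
(\dot E,\dot f,\dot b)\mapsto\left(L_3\dot E\,,\;
L_2\dot f-\dot E_\mu+\alpha\dot E_X\,,\;
4m^2\dot b/b+\Lambda(\dot E,\dot f)\right),
\end{equation}
where $\Lambda$ is a bounded linear functional. This operator is triangular, and
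it is invertible by (\ref{eq:iso}). The implicit function theorem gives a locally
unique solution for small $|\varepsilon|$, holomorphic in $\varepsilon$, $m$ and
$\alpha$.

Equation (\ref{eq:f}) says that $(EP)_\mu=(EQ)_X$, so the function (\ref{eq:Z})
satisfies (\ref{eq:dZ}). Then (\ref{eq:E}) allows us to integrate
(\ref{eq:dzeta}). Elliptic regularity, applied alternately to (\ref{eq:E}) and
(\ref{eq:f}), makes $E$ and $f$ smooth even functions of $\chi$ and $\theta$. By
Whitney's theorem on even functions \cite{whit}, they are smooth in $X$ and $\mu$
up to the boundary of the strip. The same then holds for $Z$, $\zeta$ and $Y$.

Next we prove regularity in four dimensions. Along the boundary, $\rho^2dy$ pulls
back to zero, so $dY=2z\,d\zeta$. On the axes $\mu=\pm1$, equations
(\ref{eq:dZ}) and (\ref{eq:dzeta}) give $d\zeta=\pm dN$. By (\ref{eq:zid}),
$Y\mp m/s$ is therefore constant on each axis. Condition (\ref{eq:nut}) says that
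the two constants agree, and we set them to zero by a shift of $Y$. On the
horizon $X=1$ we have $dN=\alpha\,d\zeta$, so $m/s-\alpha Y$ is a constant, which
we call $m/\kappa$. It is nonzero, since it equals $m(1-\alpha)/s_+$. With
$\Omega=\alpha\kappa$, we conclude that
\begin{equation}
j=\pm1\quad\text{on }\mu=\pm1\,,\qquad s+\Omega j=\kappa\quad\text{on }X=1\,.
\label{eq:bc}
\end{equation}

Let $T=\kappa\tau$ and $\tilde\varphi=\varphi-\Omega\tau$ be real angles of
period $2\pi$. We regard $(\chi,T)$ and $(\theta,\tilde\varphi)$ as polar
coordinates on $\mathbb{R}^2\times S^2$. The connection is
\begin{align}
A^1&=\kappa^{-1}(s+\Omega j)\,dT+j\,d\tilde\varphi\,,\\
A^\pm&=b\sqrt\nu\,E\left[\sinh\chi\,(P\,d\theta\pm i\sin\theta\,d\tilde\varphi)
+\sin\theta\,(Q\,d\chi\pm i\alpha\sinh\chi\,dT)\right].
\end{align}
In the chart $\mu\neq-1$ we perform the gauge rotation
$A^1\to A^1-dT-d\tilde\varphi$, $A^\pm\to e^{\pm i(T+\tilde\varphi)}A^\pm$. The
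new $A^1$ is smooth by (\ref{eq:bc}). The new $A^\pm$ are smooth as well, for two
reasons. First, $P-1$ and $Q-\alpha$ are smooth multiples of $\sin^2\theta$ and
$\sinh^2\chi$, respectively. Second, $e^{\pm iT}\sinh\chi$ and
$e^{\pm iT}(d\chi\pm i\sinh\chi\,dT)$ are smooth, as are their analogues on the
sphere. In the chart $\mu\neq1$ we rotate by $T-\tilde\varphi$ instead. Thus $A$
is smooth everywhere. So is $B=M^{-1}F$, because $M_1M_2\neq0$ for small
$\varepsilon$.

It remains to check that $B$ is nondegenerate and asymptotically flat. By
(\ref{eq:vol}), $\omega\wedge\omega$ is a nowhere vanishing multiple of
$\Gamma\,dX\wedge dT\wedge d\mu\wedge d\tilde\varphi$, where
\begin{equation}
\Gamma=P\left[(X^2-1)\partial_X\log(\nu E^2)+2X\right]
+Q\left[(1-\mu^2)\partial_\mu\log(\nu E^2)-2\mu\right].
\end{equation}
For Kerr, $\Gamma=(2m/b)(r-a\mu)/(r+a\mu)$, which has no zeros. In general, by
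(\ref{eq:norm}) and (\ref{eq:Z}), the two terms of $\Gamma$ tend to
$2m/b+2(\alpha-f_0)\mu$ and $-2(\alpha-f_0)\mu$, respectively. The errors are
bounded in $C^1_{\beta-1}$, uniformly in small $\varepsilon$. Hence
$\Gamma\neq0$ beyond a fixed value of $X$. On the remaining compact set,
$\Gamma\neq0$ by continuity in $\varepsilon$. Therefore $B^l\wedge B^l$ vanishes
nowhere.

For large $X$ we have $dx\wedge dy\neq0$, and the solution has the form
(\ref{eq:loc1})--(\ref{eq:eta}) with $(y_1,y_2)=(y,\varphi)$ and
$\eta=d\tau+\varpi\,d\varphi$. Here $s\varpi=j-U_y/2$, and
\begin{equation}
V=\frac{dU\wedge dy}{2s\,dx\wedge dy}
=\frac{c\,z_x\,\Gamma}{2sbE\,[(X^2-1)P^2+(1-\mu^2)Q^2]}\,.
\end{equation}
It follows that $V/(bX)^2-1$ and $h/\sin^2\theta-1$ are $O(X^{1-\beta})$,
together with their derivatives along $X\partial_X$ and $\partial_\theta$. The
vector fields dual to $dx$ and $dy$ satisfy
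\begin{equation}
\partial_x=O(X^2)\partial_X+O(\sin\theta)\partial_\theta\,,\qquad
\partial_y=O(\sin^2\theta)\partial_X+O(\sin\theta)\partial_\theta\,.
\end{equation}
Equation (\ref{eq:eta}) reads $d\varpi=h_xdy-V_ydx$, and so
$\partial_\theta\varpi=O(X^{2-\beta}\sin\theta)$. On the axes $U_y=\pm2$, so
$\varpi$ vanishes there by (\ref{eq:bc}). Hence
$\varpi=O(X^{2-\beta}\sin^2\theta)$, and in an orthonormal frame
\begin{equation}
g=d\tau^2+b^2\left(dX^2+X^2d\theta^2+X^2\sin^2\theta\,d\varphi^2\right)
+O(X^{1-\beta})\,.\label{eq:flat}
\end{equation}
We have shown:

\medskip
\noindent(II) {\it For every $m>0$ and $\alpha\in(-1,1)\cup i\mathbb{R}$ there is
an $\varepsilon_0>0$ with the following property. For
$|\varepsilon|<\varepsilon_0$, equations (\ref{eq:c})--(\ref{eq:F}) have a
smooth, nondegenerate, stationary and axisymmetric solution on
$\mathbb{R}^2\times S^2$, which is asymptotically flat in the sense of
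(\ref{eq:flat}) and reduces to Kerr at $\varepsilon=0$. It is holomorphic in
$\varepsilon$, so its perturbation series converges.}
\medskip

Suppose that $\varepsilon$ and the Taylor coefficients of $\Phi_0$ are real. For
real $\alpha$, local uniqueness implies that the solution is real and Riemannian.
For imaginary $\alpha$, the problem is preserved by complex conjugation combined
with $\mu\to-\mu$ and $f\to-f$. Hence $s_-$ is the complex conjugate of $s_+$,
and (\ref{eq:bc}) shows that $\kappa$ is real and $\Omega$ is imaginary. We may
then put $\tau=it$, with $t$ and $\varphi$ real. The fields are complex-valued,
and smooth up to the horizon in the Kruskal coordinates
$e^{\pm\kappa t}\sinh\chi$. The surface gravity is $\kappa$ and the angular
velocity is $\Omega/i$.

Let us compare this solution with the expansion of \cite{CMV}. In the minimal
model, (\ref{eq:minf}) gives $s=mx^2+O(\varepsilon^2)$ and
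$q=-1/x+\frac32\varepsilon s+O(\varepsilon^2)$. Hence $c=1+O(\varepsilon^2)$ and,
marking the Kerr fields with a subscript $0$,
\begin{equation}
B=\Sigma_0+\tfrac32\varepsilon{\cal F}_0\,,\qquad A={\cal A}_0\,,\qquad
\phi=\Psi_0-\tfrac32\varepsilon\left(\Psi_0^2-\tfrac13\tr\Psi_0^2\right),
\label{eq:first}
\end{equation}
up to $O(\varepsilon^2)$. The thirteen free functions of \cite{CMV} all vanish
for this family. What remains at first order is the known field redefinition
$B\to B+\frac32\varepsilon F$ \cite{krred}.

The final formula of \cite{CMV} has $+\frac34$ where the last term of
(\ref{eq:first}) has $-\frac32$. That formula is obtained by dividing the
constraint by $\varepsilon$, so it needs the term of order $\varepsilon^2$ in
$B$, which is omitted there. The linearized curvature equation of \cite{CMV}
gives $-\frac32$, as here.

Although $E$ and $f$ are not explicit, the thermodynamics is. We take
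$\Omega\neq0$, and obtain the static case by continuity. On the horizon,
(\ref{eq:T}) and (\ref{eq:bc}) give $d\xi=-dx/\Omega$, so that
$\oint\omega=2\pi(x_+-x_-)/\Omega$. On large spheres, the estimates above show
that $\omega$ tends to $\sin\theta\,d\theta\wedge d\varphi$. Since $\omega$ is
closed, $\oint\omega=4\pi$. Together with (\ref{eq:bc}), this gives
\begin{equation}
s_\pm=\kappa\mp\Omega\,,\qquad x_+-x_-=2\Omega\,.\label{eq:eos}
\end{equation}
These three equations relate $m$ and the two corner values $\psi_\pm$ to $\kappa$
and $\Omega$. As $\Omega\to0$ they imply $1+M_1p=0$, which is the horizon
condition of the spherical solution of \cite{KS}.

The Noether charge of a symmetry $v$ is
${\cal Q}[v]=\frac1{8\pi}\oint B^i\,\iota_vA^i$, evaluated in the invariant gauge
(\ref{eq:tor}), with Newton's constant set to one. Since $\iota_KA^\pm=0$ and
$ps\to m$ at infinity, the Komar mass there is $2{\cal Q}[K]=m$. The field
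equations give $d(B^i\iota_vA^i)=-\frac12\iota_v(B^i\wedge F^i)$. The angular
momentum $J={\cal Q}[\partial_\varphi]$ is therefore the same on all axisymmetric
spheres around the hole. Following Wald \cite{wald}, the entropy is
$S=(2\pi/\kappa)\,{\cal Q}[\partial_\tau+\Omega\partial_\varphi]$, evaluated on
the horizon.

On the horizon $\iota_{\partial_\varphi}A^\pm=0$,
$B^1=-dq\wedge d\tilde\varphi/\Omega$ and $j=(\kappa-s)/\Omega$. To do the
integrals we introduce
\begin{equation}
H(s,m)=\tfrac12(sq-3mx)\,,\qquad\text{which satisfies}\qquad
dH=q\,ds-x\,dm\,.\label{eq:H}
\end{equation}
The $s$-derivative follows from $qs_x-sq_x=-3m$, a consequence of (\ref{eq:id}).
For the $m$-derivative, note that at fixed $\psi$ the functions $s$, $q$ and
$1/x$ scale as $m^{1/3}$. Hence $3m\,\partial_mH=2H-sq=-3mx$. We obtain
\begin{equation}
S=\frac14\oint B^1=\frac{\pi(q_+-q_-)}{2\Omega}\,,\qquad
J=\frac1{4\Omega^2}\int_{q_-}^{q_+}(\kappa-s)\,dq
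=\frac{q_++q_-}{4\Omega}+\frac{H_+-H_-}{4\Omega^2}\,.\label{eq:SJ}
\end{equation}
In particular, $S$ is a quarter of the horizon area in the metric (\ref{eq:g}).

Now consider the function
\begin{equation}
G(\kappa,\Omega,m)=\frac{H(\kappa+\Omega,m)-H(\kappa-\Omega,m)}{4\Omega}
-\frac m2\,.\label{eq:G}
\end{equation}
By (\ref{eq:H}), the last equation in (\ref{eq:eos}) is $\partial_mG=0$, and
(\ref{eq:SJ}) says that $\partial_\kappa G=-S/2\pi$ and $\partial_\Omega G=J$.
Using $sq=2H+3mx$, we also find $G=m-\kappa S/2\pi+\Omega J$. We have shown:

\medskip
\noindent(III) {\it The black holes (II) have Komar mass $m$, and their surface
gravity, angular velocity, entropy and angular momentum are given exactly by
(\ref{eq:eos}) and (\ref{eq:SJ}). Their free energy is the stationary value of
(\ref{eq:G}) with respect to $m$. They obey the first law
$dm=\kappa\,dS/2\pi-\Omega\,dJ$ to all orders in $\varepsilon$.}
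\medskip

In the Lorentzian case with real couplings, $S$ is real and the physical angular
momentum is $J/i$, so the first law takes its usual real form. Formula
(\ref{eq:G}) is a sum of contributions from the two poles of the horizon. It has
the same structure as the nut formulas of Gibbons and Hawking \cite{GH}, and as
those obtained by localization in higher-derivative supergravity \cite{loc}. Here
the type D condition does the work that supersymmetry does there.

For the minimal model, eliminating $R$ from (\ref{eq:minf}) gives
\begin{equation}
H=2\sqrt{ms}+\tfrac34\varepsilon s^2+\tfrac9{28}\varepsilon^2m^{-1/2}s^{7/2}
+\tfrac9{10}\varepsilon^3m^{-1}s^5+O(\varepsilon^4)\,.
\end{equation}
The term of order $\varepsilon$ does not depend on $m$, so the stationary point
moves only at order $\varepsilon^2$. At fixed $\kappa$ and $\Omega$ we therefore
have
\begin{equation}
G=G_{\rm Kerr}+\frac34\varepsilon\kappa
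+\frac{9\varepsilon^2}{56\sqrt m}\,\frac{s_-^{7/2}-s_+^{7/2}}{s_--s_+}
+\frac{9\varepsilon^3}{20m}\,\frac{s_-^5-s_+^5}{s_--s_+}+O(\varepsilon^4)\,.
\label{eq:Gexp}
\end{equation}
Here $m$ takes its Kerr value, and $s_\pm=m/(r_h\pm a)^2$ with $r_h=m+b$. The
first correction is a constant shift of the entropy.

The second correction provides an independent check. The redefinition
$B\to B+\frac32\varepsilon F$ maps GR to the theory defined by
$\tr[M(1-\frac32\varepsilon M)^{-1}]=0$. The potential of that theory is
$-\frac\varepsilon2\tr\phi^2-\frac34\varepsilon^2\tr\phi^3+O(\varepsilon^3)$.
Relative to it, the minimal model has the extra term
$\frac34\varepsilon^2\tr\phi^3$. The method of Reall and Santos \cite{RS}
predicts the change in $G$ by evaluating the corresponding term of
${\cal S}/8\pi$ on Kerr, per unit $\tau$. This gives
\begin{equation}
\frac{27}8\varepsilon^2m^3\int_{r_h}^\infty dr\int_{-1}^1d\mu\,
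\frac{r-a\mu}{(r+a\mu)^8}
=\frac{9\varepsilon^2m^2}{56}\,
\frac{(r_h-a)^{-7}-(r_h+a)^{-7}}{(r_h-a)^{-2}-(r_h+a)^{-2}}\,,
\end{equation}
which agrees with (\ref{eq:Gexp}) for every spin.

In conclusion, the question raised in \cite{CMV} has an exact answer for type D,
and the expansion begun there can be continued to all orders and summed around
Kerr. The results have several limitations. The dictionary (I) does not cover the
other Petrov types. The bound $\varepsilon_0$ in (II) is not explicit, and we
have no control of it in the extremal limit. We have not shown that Kerr has no
other regular stationary deformations. Finally, the theory is chiral: we do not
impose Lorentzian reality conditions on $g$, and our solutions are not
finite-coupling solutions of the real higher-curvature theories of
\cite{CR,HLY}. Equation (\ref{eq:toda}) holds also with a cosmological constant,
so a natural next step is to apply it to Kerr--de Sitter and to the other
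Hermitian gravitational instantons.

\end{document}
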